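\documentclass[12pt,leqno]{article}

\usepackage{latexsym,amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the size of almost-equidistant diameter sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine asymptotically the largest size of a set of diameter $1$ in $\R^d$ in which every three points include two at distance $1$.
It is $(2+o(1))d$, whereas Polyanskii conjectured it to be about $3d/2$. Two-distance sets coming from triangle-free distance-regular
graphs give $2d-O(d^{3/4})$ points, and no set has more than $2d-cd^{3/8}$ points when $d$ is large. For sets on spheres of radius at most $1/\sqrt2$
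the maximum is $2d-\Theta(d^{3/4})$. We also give a counterexample to Schur's conjecture on two regular simplices.
\end{abstract}

\section{Introduction}
\label{intro}
A subset of $\R^d$ is \emph{almost equidistant} if among any three of its points some two are at distance $1$.
Rosenfeld~\cite{R} proved that such a set has at most $2d$ points if it lies on a sphere of radius $1/\sqrt2$.
Bezdek and L\'angi~\cite{BL} obtained the bound $2d+2$ for smaller spheres; it is attained by two regular simplices with a common center.
For arbitrary almost-equidistant sets the bound $O(d^{3/2})$ of Balko, P\'or, Scheucher, Swanepoel, and Valtr~\cite{BPSSV} was lowered to
$O(d^{13/9})$ by Polyanskii~\cite{P1} and to $O(d^{4/3})$ by Kupavskii, Mustafa, and Swanepoel~\cite{KMS}.

An almost-equidistant set of diameter $1$ is called an \emph{almost-equidistant diameter set}; see~\cite[Problem 14]{P1} and~\cite{P2}.
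Let $a(d)$ be the largest size of such a set in $\R^d$, and let $a_0(d)\le a(d)$ be the largest size of one that lies on a sphere of radius
at most $1/\sqrt2$. The known estimates are
\begin{equation}
\label{known}
\left\lfloor\frac{3(d+1)}2\right\rfloor\le a(d)\le 2d+4.
\end{equation}
The lower bound comes from a pair of simplices found by Kupavskii and Polyanskii~\cite{KP}. The upper bound is due to
Polyanskii~\cite{P2}, who conjectured that the lower bound is the truth. The regular pentagon already exceeds that value for $d=2$, so the
real question is how fast $a(d)$ grows.

We answer this question with the idea used by Bondarenko~\cite{B} against Borsuk's conjecture for two-distance sets.
A graph with small cliques and a least eigenvalue of large multiplicity is represented in a low dimension so that its nonadjacent pairs
become the diameters. Here the graph has to be triangle-free, and we take distance-regular graphs of de Caen, Mathon, and
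Moorhouse~\cite{CMM} in place of strongly regular ones. They give
\begin{theorem}
Let $s=2^j$, $j\ge1$, and $d_s=(s^4+s^3+2s^2-2s)/4$. There are $s^4/2$ unit vectors in $\R^{d_s}$ with pairwise inner products
$1/(s+1)$ or $0$ such that among any three of them some two are orthogonal.
\end{theorem}
After rescaling, this is an almost-equidistant diameter set with $2d_s-O(d_s^{3/4})$ points. Our second result shows that on spheres the
error term is unavoidable.
\begin{theorem}
There is $c>0$ such that $a_0(d)\le 2d-cd^{3/4}$ for all large $d$.
\end{theorem}
Without any assumption on the position of the points we get a smaller exponent, which still improves the upper bound in~\eqref{known}.
\begin{theorem}
There is $c>0$ such that $a(d)\le 2d-cd^{3/8}$ for all large $d$.
\end{theorem}
Orthogonal sums of the sets from Theorem 1 cover every dimension, and we arrive at
\begin{corollary}
For all $d\ge2$ we have $a(d)\ge a_0(d)\ge 2d-55d^{3/4}$. Consequently
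$$
\lim_{d\to\infty}\frac{a(d)}d=2\qquad\text{and}\qquad a_0(d)=2d-\Theta(d^{3/4}).
$$
\end{corollary}
We do not know the exact order of $2d-a(d)$; our results place it between $d^{3/8}$ and $d^{3/4}$.

Polyanskii related his conjecture to one of Schur; see~\cite[Section 5.1]{K} and~\cite{P2}. It states that two regular unit
simplices in $\R^d$ with $k$ and $m\le k$ vertices whose union has diameter $1$ share at least $k+2m-2d-2$ vertices.
The case $k=m=d$ is proved in~\cite{KP}. The same kind of representation, applied to small graphs, shows that the general statement is false
and gives further sets that exceed the lower bound in~\eqref{known}.
\begin{proposition}
There are two regular unit simplices in $\R^{12}$, with $9$ vertices each and no common vertex, whose union has diameter $1$.
Moreover, $a(5)\ge10$, $a(28)\ge50$, and $a(35)\ge56$.
\end{proposition}
Section~\ref{sec:1} explains how to pass between triangle-free graphs and almost-equidistant diameter sets, and
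Section~\ref{sec:2} contains the proofs. All constants implied by $O(\cdot)$ are absolute. For a matrix, $\|\cdot\|$ denotes the Frobenius norm.

\section{Euclidean representations of triangle-free graphs}
\label{sec:1}
From now on we rescale, so that the diameter and the distinguished distance are $\sqrt2$ instead of $1$.
Spheres of radius at most $1/\sqrt2$ become spheres of radius at most $1$.

Let $\Gamma$ be a graph on $v$ vertices whose adjacency matrix $A_\Gamma$ has least eigenvalue $-\theta<-1$ of multiplicity $g$.
The matrix $I+A_\Gamma/\theta$ is positive semidefinite of rank $v-g$. Hence there are distinct unit vectors $x_1,\ldots,x_v\in\R^{v-g}$ such that
for $i\ne j$
\begin{equation}
\label{rep}
\langle x_i,x_j\rangle=
\begin{cases}1/\theta, & \mbox{if }i\mbox{ and }j\mbox{ are adjacent},\\
0, & \mbox{otherwise}.
\end{cases}
\end{equation}
Nonadjacent vertices are at distance $\sqrt2$, and adjacent ones are closer. So if $\Gamma$ has no triangles, the $x_i$ form an
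almost-equidistant diameter set. If $\Gamma$ is regular, then all $x_i$ have the same positive inner product with $x_1+\cdots+x_v$, and they lie in an affine
subspace of dimension $v-g-1$. For a strongly regular graph this is, up to similarity, the configuration used in~\cite{B}.

Conversely, let $X\subset\R^d$ be an almost-equidistant diameter set with $n$ points. As in~\cite{P1,P2}, we attach to it an $n\times n$
matrix. Put $A_{xx}=0$ and
$$
A_{xy}=1-\tfrac12|x-y|^2\in[0,1),\qquad x,y\in X,\ x\ne y.
$$
We call $x$ and $y$ \emph{close}, and write $x\sim y$, if $A_{xy}>0$. No three points are pairwise close, so
\begin{equation}
\label{trace}
\tr A=\tr A^3=0.
\end{equation}
The matrix $M=I+A$ has the entries $1-\frac12|x|^2-\frac12|y|^2+\langle x,y\rangle$. Therefore its rank is at most $d+2$, and
\begin{equation}
\label{diff}
\langle x-x',y-y'\rangle=M_{xy}+M_{x'y'}-M_{xy'}-M_{x'y},\qquad x,x',y,y'\in X.
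\end{equation}
If $X$ consists of unit vectors, then $M$ is its Gram matrix.

The use of~\eqref{trace} to bound $n$ goes back to Rosenfeld~\cite{R}. We apply it through the polynomial
$$
f(\lambda)=\lambda^3-3\lambda+2=(\lambda-1)^2(\lambda+2),
$$
which satisfies $\tr f(A)=2n$, $f(-1)=4$, and $f(\mu-1)=(\mu-2)^2(\mu+1)$.

We also need a form of Bessel's inequality. Let $u,u_1,\ldots,u_l$ be unit vectors with $\langle u,u_i\rangle\ge0$ for all $i$ and
$\langle u_i,u_j\rangle\le0$ for $i\neq j$. Then
\begin{equation}
\label{bessel}
\sum_{i=1}^l\langle u,u_i\rangle^2\le1.
\end{equation}
Indeed, the vector $w=\sum_i\langle u,u_i\rangle u_i$ satisfies $|w|^2\le\sum_i\langle u,u_i\rangle^2=\langle u,w\rangle\le|w|$.

\section{Proof of main results}
\label{sec:2}
\noindent
{\em Proof of Theorem 1.}
Put $q=s^2/2=2^{2j-1}$ and $K=\F_q\times\F_2$. For $p=(a,i)$ and $p'=(b,l)$ in $K$ let
$$
\varphi(p,p')=a^2b+ab^2+(i+l)(a^3+b^3).
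$$
The graph $\Gamma$ has the vertex set $K\times\F_q$, and $(p,\alpha)$ is adjacent to $(p',\beta)$ if $p\ne p'$ and $\alpha+\beta=\varphi(p,p')$.
It has $v=2q^2=s^4/2$ vertices. Call the sets $\{p\}\times\F_q$ fibers. Each vertex has exactly one neighbor in every fiber other than its own.
The following is due to de Caen, Mathon, and Moorhouse~\cite{CMM}.\\

\noindent
{\bf Theorem A.}
{\it Two distinct vertices of $\Gamma$ have no common neighbor if they are adjacent or lie in the same fiber. Otherwise they have exactly two common neighbors.}\\

For completeness we check this. The claim about a single fiber is clear. Fix $p=(a,i)\ne p'=(b,l)$ and put $t=a+b$. For $z=(c,h)\in K$ let
$$
\psi(z)=\varphi(p,z)+\varphi(z,p')=c^2t+ct^2+(i+l)c^3+(i+h)a^3+(l+h)b^3.
$$
The common neighbors of $(p,\alpha)$ and $(p',\beta)$ correspond to the solutions $z\notin\{p,p'\}$ of $\psi(z)=\alpha+\beta$. Since
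$\psi(p)=\psi(p')=\varphi(p,p')$, it suffices to show that $\psi$ takes every value exactly twice.

If $i\ne l$, then $\psi(z)=(c+t)^3$ plus a term independent of $c$. As $q$ is an odd power of $2$, cubing permutes $\F_q$. So every value
is taken once for each $h$. If $i=l$, then $t\ne0$ and
$$
\psi(z)/t^3=(c/t)^2+c/t+(i+h)\bigl(1+(a/t)^2+a/t\bigr).
$$
The map $w\mapsto w^2+w$ is two-to-one onto the elements of trace $0$, and $\Tr1=1$. Thus $\psi(z)/t^3$ takes every value of trace $0$ twice
when $h=i$, and every value of trace $1$ twice when $h\ne i$. This proves Theorem~A. In particular, $\Gamma$ has no triangles.

On the functions that are constant on fibers, $A_\Gamma$ acts as the adjacency matrix of the complete graph on $2q$ vertices. There it has
the eigenvalues $2q-1$ and $-1$, and its trace is $0$. On the orthogonal complement, which has dimension $2q(q-1)$, Theorem~A gives
$A_\Gamma^2=(2q-1)I-2A_\Gamma$. So the remaining eigenvalues are $s-1$ and $-s-1$, and they also sum to $0$. It follows that the least eigenvalue
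$-s-1$ has multiplicity $g=q(q-1)(s-1)/s$. Hence
$$
v-g=q^2+q+(q-1)s/2=d_s,
$$
and the vectors~\eqref{rep} have the required properties.
\qed\\

The upper bounds are proved in two steps. If $X$ has almost $2d$ points, then $A^2$ is near $I$, and Lemma~\ref{matching} splits most of $X$ into
pairs of very close points. Lemma~\ref{pairs} then shows that there cannot be many such pairs.

\begin{lemma}
\label{matching}
Let $B$ be a symmetric matrix with zero diagonal and entries in $[0,1]$, and let $Z=\|B^2-I\|^2$. Then all but $O(Z)$ of the indices can be
split into pairs $\{i,i'\}$ such that $B_{ii'}\ge 9/10$ and
\begin{equation}
\label{near}
\sum_{i\text{ paired}}\Bigl((1-B_{ii'})^2+\sum_{j\ne i'}B_{ij}^2\Bigr)\le 8Z.
\end{equation}
\end{lemma}
\begin{proof}
Put $a_i=\max_jB_{ij}$, $\rho_i=\sum_jB_{ij}^2$, and $b_i=\rho_i-a_i^2$. Since the entries are nonnegative,
$$
\sum_{j\ne k}\bigl((B^2)_{jk}\bigr)^2\ge\sum_i\sum_{j\ne k}B_{ij}^2B_{ik}^2\ge\sum_i(\rho_i^2-a_i^2\rho_i)=\sum_i\rho_ib_i.
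$$
Thus the numbers $z_i=(\rho_i-1)^2+\rho_ib_i$ have sum at most $Z$. Considering the cases $\rho_i\ge1/2$ and $\rho_i<1/2$, we see that
$b_i\le2z_i$. Also
$$
0\le1-a_i\le\min\{1,1-\rho_i+b_i\}\le|1-\rho_i|+\sqrt{b_i},
$$
so $(1-a_i)^2\le6z_i$. Therefore the numbers $e_i=(1-a_i)^2+b_i$ have sum at most $8Z$.

Call $i$ good if $e_i\le1/100$ and bad otherwise. There are at most $800Z$ bad indices. If $i$ is good, then row $i$ has one entry
$B_{ii'}\ge9/10$, and its other entries are at most $1/10$. If $i'$ is good too, then $(i')'=i$, and we take $\{i,i'\}$ as a pair.
A bad index $j$ equals $i'$ for at most $1+2b_j$ good indices $i$. Hence only $O(Z)$ indices remain unpaired, and~\eqref{near} is a part of the sum $\sum e_i$.
\end{proof}

The cube root in the next proof is in the spirit of Konyagin's estimate~\cite{Kon} for vectors among any three of which two are orthogonal.

\begin{lemma}
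\label{pairs}
Suppose that an almost-equidistant diameter set contains $N\ge1$ disjoint pairs $\{x,x'\}$ of close points. For every paired point $x$ put
$u_x=(x-x')/|x-x'|$. If a symmetric matrix $T$ satisfies $\langle Tu_x,u_x\rangle\ge1$ for all paired $x$, then $N\le7\|T\|^{8/3}$.
\end{lemma}
\begin{proof}
Put $\tau=\|T\|\ge1$. For any collection $W$ of paired points the Cauchy--Schwarz inequality gives
\begin{equation}
\label{cs}
|W|\le\tr\Bigl(T\sum_{y\in W}u_yu_y^{\top}\Bigr)\le\tau\Bigl(\sum_{y,z\in W}\langle u_y,u_z\rangle^2\Bigr)^{1/2}.
\end{equation}
Let $y$ and $z$ belong to different pairs. If $y\sim z$, then $y\not\sim z'$ and $y'\not\sim z$, because no three points are pairwise close.
So~\eqref{diff} shows that
\begin{equation}
\label{sign}
\langle u_y,u_z\rangle>0\quad\text{if and only if}\quad y\sim z\ \text{ or }\ y'\sim z'.
\end{equation}
Note also that $u_{y'}=-u_y$.

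Fix a paired point $x$, and let $W=W_x$ be the set of paired points, other than $x'$, that are close to $x$. No two points of $W$ are close; in
particular, they belong to different pairs. For $y\in W$ put
$$
W^+(y)=\{z\in W\setminus\{y\}:\ z'\sim y'\},\qquad W^-(y)=\{z\in W\setminus\{y\}:\ z'\sim y\}.
$$
If $z_1\ne z_2$ both lie in $W^+(y)$ or both lie in $W^-(y)$, then $z_1\not\sim z_2$ and $z_1'\not\sim z_2'$. Hence
$\langle u_{z_1},u_{z_2}\rangle\le0$ by~\eqref{sign}. Again by~\eqref{sign}, the product $\langle u_y,u_z\rangle$ is positive for $z\in W^+(y)$
and negative for $z\in W^-(y)$, while $w_z=\langle u_x,u_z\rangle$ is positive for all $z\in W$. Thus~\eqref{bessel} yields
\begin{equation}
\label{three}
\sum_{z\in W^+(y)}\langle u_y,u_z\rangle^2\le1,\qquad\sum_{z\in W^-(y)}\langle u_y,u_z\rangle^2\le1,\qquad\sum_{z\in W^+(y)}w_z^2\le1.
\end{equation}
Let $y\ne z$ be points of $W$. If $\langle u_y,u_z\rangle>0$, then $z\in W^+(y)$. If $\langle u_y,u_z\rangle<0$, then $z\in W^-(y)$ or
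$y\in W^-(z)$. Therefore $\sum_{y,z\in W}\langle u_y,u_z\rangle^2\le4|W|$, and~\eqref{cs} gives $|W|\le4\tau^2$.

Next we estimate $R=\sum_{y\in W}w_y^2=\langle u_x,\sum_{y\in W}w_yu_y\rangle$. By~\eqref{three} and the Cauchy--Schwarz inequality,
\begin{align*}
R^2\le\Bigl|\sum_{y\in W}w_yu_y\Bigr|^2&\le R+\sum_{y\in W}w_y\sum_{z\in W^+(y)}w_z\langle u_y,u_z\rangle\\
&\le R+\sum_{y\in W}w_y\le R+\sqrt{|W|R}.
\end{align*}
So either $R\le2$ or $R^3\le4|W|\le16\tau^2$. In both cases $R\le3\tau^{2/3}$.

Finally, choose one point from each pair. If two distinct chosen points $x,y$ have $\langle u_x,u_y\rangle\ne0$, then $y$ or $y'$ lies in
$W_x\cup W_{x'}$. Hence the sum of $\langle u_x,u_y\rangle^2$ over all chosen $x$ and $y$ is at most $N(1+6\tau^{2/3})\le7N\tau^{2/3}$.
Applying~\eqref{cs} to the chosen points, we get $N^2\le7N\tau^{8/3}$.
\end{proof}

In the next two proofs $X\subset\R^d$ is an almost-equidistant diameter set with $n$ points, $A$ and $M$ are as in Section~\ref{sec:1}, and
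$$
\Delta=2d+4-n.
$$
We may assume that $n\ge d+2$.\\

\noindent
{\em Proof of Theorem 2.}
Let $X$ lie on a sphere of radius at most $1$. After centering the sphere and adding a constant coordinate, we may assume that $X$ consists of unit vectors in $\R^{d+1}$.
Let $\mu_1,\ldots,\mu_{d+1}\ge0$ be the eigenvalues of $S=\sum_{x\in X}xx^\top$. The Gram matrix $M$ has these eigenvalues and $n-d-1$ further zeros.
The identity $\tr f(A)=2n$ therefore reads
\begin{equation}
\label{cubic}
\sum_{i=1}^{d+1}(\mu_i-2)^2(\mu_i+1)=2(2d+2-n)\le2\Delta.
\end{equation}
In particular, $\Delta\ge2$, $\|S-2I\|^2\le2\Delta$, and $\mu_i\le2+(2\Delta)^{1/3}$ for all $i$. Hence
$$
\|A^2-I\|^2=\sum_{i=1}^{d+1}\mu_i^2(\mu_i-2)^2\le2\Delta\max_i\mu_i=O(\Delta^{4/3}).
$$
By Lemma~\ref{matching}, all but $O(\Delta^{4/3})$ points of $X$ can be split into pairs $\{x,x'\}$ with $A_{xx'}\ge9/10$. Let $N$ be the number of pairs.

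Fix one of them. For $y\in X\setminus\{x,x'\}$ we have $\langle u_x,y\rangle=(A_{xy}-A_{x'y})/|x-x'|$. This is positive if $y\sim x$, negative if
$y\sim x'$, and zero otherwise. Among these points take the vectors $y$ with $y\sim x$ and the vectors $-y$ with $y\sim x'$. Two vectors of the same kind
are orthogonal, because no three points are pairwise close. Two vectors of different kinds have a nonpositive inner product, because $M$ has nonnegative
entries. So~\eqref{bessel} applies to them and to $u_x$. Since $\langle u_x,x\rangle^2=\langle u_x,x'\rangle^2=(1-A_{xx'})/2$, we obtain
$$
\langle Su_x,u_x\rangle=\sum_{y\in X}\langle u_x,y\rangle^2\le2-A_{xx'}\le\frac{11}{10}.
$$
Thus $T=2(2I-S)$ satisfies the hypothesis of Lemma~\ref{pairs}, and $\|T\|^2\le8\Delta$. It follows that $N=O(\Delta^{4/3})$. Therefore
$d<n=O(\Delta^{4/3})$, which proves the theorem.
\qed\\

\noindent
{\em Proof of Theorem 3.}
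Now $M$ need not be positive semidefinite, so we begin by finding a substitute for~\eqref{cubic}. Place the origin at the centroid of $X$, and let
$\mu_1,\ldots,\mu_d\ge0$ be the eigenvalues of $S=\sum_{x\in X}xx^\top$. Let $r_x$ be the row sums of $A$, with mean $m$ and variance $\sigma^2$.
Let $\Pi$ be the orthogonal projection of $\R^n$ onto the hyperplane $\one^\perp$, where $\one=(1,\ldots,1)$.

The matrix $\Pi M\Pi$ is the Gram matrix of $X$. Hence, with respect to the decomposition $\R^n=\R\one\oplus\one^\perp$,
$$
A=\begin{pmatrix}m&\eta^\top\\ \eta&B\end{pmatrix},\qquad|\eta|=\sigma,
$$
where $B$ has the eigenvalues $\mu_1-1,\ldots,\mu_d-1$ and $n-1-d$ further eigenvalues $-1$. By~\eqref{trace} we have $\tr B=-m$ and
$$
\tr B^3=-m^3-3m\sigma^2-3\langle B\eta,\eta\rangle\le-m^3-3(m-1)\sigma^2.
$$
Computing $\tr f(B)$ from these relations and from the eigenvalues, we get
\begin{equation}
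\label{cubic2}
\sum_{i=1}^d(\mu_i-2)^2(\mu_i+1)+f(m)+3(m-1)\sigma^2\le2(2d+2-n).
\end{equation}
If $m\ge1$, all terms on the left are nonnegative. If $m<1$, only the last one can be negative. In that case we use the bound on the rank of $M$
and the inequality $A_{xy}^2\le A_{xy}$:
$$
n^2=(\tr M)^2\le(d+2)\tr M^2\le(d+2)\,n(1+m).
$$
This gives $n<2d+4$ and $1-m\le\Delta/(d+2)$. Since $\sigma^2\le m\max_xr_x\le n$, it follows that $3(1-m)\sigma^2\le6\Delta$. So in both cases
\begin{equation}
\label{S}
\Delta\ge1\qquad\text{and}\qquad\|S-2I\|^2=\sum_{i=1}^d(\mu_i-2)^2\le8\Delta.
\end{equation}
Put $k=\Delta^2+n^{2/3}$. We will show that $n=O(k^{4/3})$. For large $d$ this forces $\Delta\ge c\,n^{3/8}$ with an absolute constant $c>0$, and the theorem follows.

First we discard the points with large row sums. If $m\ge2$, then $f(m)\ge m^2$ and~\eqref{cubic2} gives $m^2+\sigma^2\le2\Delta$; in this case let $Y=X$.
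If $m<2$, let $Y=\{x\in X:\ r_x\le n^{1/3}\}$. In both cases
\begin{equation}
\label{Y}
|X\setminus Y|\le2n^{2/3}\qquad\text{and}\qquad m^2+\frac1n\sum_{x\in Y}r_x^2=O(\sqrt k).
\end{equation}
A subscript $Y$ will denote the principal submatrix indexed by $Y$. The matrix $E=A-\Pi A\Pi$ has the entries $(r_x+r_y-m)/n$, so
$\|E_Y\|^2=O(\sqrt k)$ by~\eqref{Y}. Replace the eigenvalues $0,\mu_1-1,\ldots,\mu_d-1$ of $\Pi A\Pi$ by $1$, keeping the other $n-1-d$ eigenvalues $-1$ and all
eigenvectors. This gives a symmetric orthogonal matrix $U$ with $\|\Pi A\Pi-U\|^2\le1+8\Delta$ by~\eqref{S}. Therefore
$$
A_Y=U_Y+H,\qquad\|H\|^2=O(\sqrt k).
$$
Since $U^2=I$, the matrix $I-U_Y^2$ has rank at most $|X\setminus Y|$ and eigenvalues in $[0,1]$. Hence
$$
\|A_Y^2-I\|\le|X\setminus Y|^{1/2}+2\|H\|+\|H\|^2=O(\sqrt k).
$$
Apply Lemma~\ref{matching} to $A_Y$, and let $V$ be the set of paired points. Then $|X\setminus V|=O(k)$. If $|V|<n/2$, then $n=O(k)$ and we are done.
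So assume that $|V|\ge n/2$. Consider the matrices
$$
T_1=\sum_{\text{pairs }\{y,y'\}}(y-y')(y-y')^\top,\qquad T_2=\sum_{y\in X\setminus V}yy^\top.
$$
The number $\|T_1\|^2$ is the sum of $\langle y-y',z-z'\rangle^2$ over all ordered choices of two pairs, equal or not. By~\eqref{diff} and~\eqref{near}
it is $O(k)$. The matrix $T_2$ has rank at most $|X\setminus V|$, and both $T_2$ and $S-T_2$ are positive semidefinite. So the eigenvalues of $T_2$ are dominated by those of $S$, and
$$
\|T_2\|\le2|X\setminus V|^{1/2}+\|S-2I\|=O(\sqrt k).
$$

Fix a pair $\{x,x'\}$, and put $t_y=\langle u_x,y\rangle$ for $y\in X$ and $t=(t_x+t_{x'})/2$. For $y\notin\{x,x'\}$ we have
$t_y-t=(A_{xy}-A_{x'y})/|x-x'|$. The two points of another pair cannot both be close to $x$, and they cannot both be close to $x'$. Hence
$(t_y-t)(t_{y'}-t)\le0$ for every pair $\{y,y'\}$, including $\{x,x'\}$ itself. Consequently
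$$
\sum_{y\in V}(t_y-t)^2\le\sum_{\text{pairs }\{y,y'\}}(t_y-t_{y'})^2=\langle T_1u_x,u_x\rangle.
$$
The left-hand side does not increase if $t$ is replaced by the mean $\bar t$ of the $t_y$ over $V$. Moreover, $\sum_{y\in X}t_y=0$ and $|X\setminus V|\le|V|$, so
$$
|V|\,\bar t^{\,2}=\frac1{|V|}\Bigl(\sum_{y\in X\setminus V}t_y\Bigr)^2\le\sum_{y\in X\setminus V}t_y^2=\langle T_2u_x,u_x\rangle.
$$
Altogether,
$$
\langle Su_x,u_x\rangle=\sum_{y\in V}(t_y-\bar t\,)^2+|V|\,\bar t^{\,2}+\sum_{y\in X\setminus V}t_y^2\le\langle(T_1+2T_2)u_x,u_x\rangle.
$$
Thus $T=(2I-S)+T_1+2T_2$ satisfies $\langle Tu_x,u_x\rangle\ge2$ for all $x\in V$, and $\|T\|^2=O(k)$. There are at least $n/4$ pairs, so
Lemma~\ref{pairs} gives $n=O(k^{4/3})$.
\qed\\

\noindent
{\em Proof of Corollary 1.}
Write $d$ greedily as a sum of numbers $d_s$, $s=2,4,8,\ldots$, and a remainder smaller than $d_2=7$. Since $d_{2s}<16d_s$, each $d_s$ occurs at most $15$
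times, and $s^4\le4d$ whenever it occurs. Split $\R^d$ into mutually orthogonal subspaces of these dimensions. Put a set from Theorem~1 in each subspace of
dimension $d_s$, and an orthonormal basis in the remaining one. The union consists of unit vectors with nonnegative inner products, and among any three of them two
are orthogonal. So it is an almost-equidistant diameter set on the unit sphere. Since
$$
2d_s-s^4/2=(s^3+2s^2-2s)/2\le s^3,
$$
its size is at least
$$
2d-15\cdot\frac87\,(4d)^{3/4}-6\ge2d-55d^{3/4}.
$$
The remaining assertions follow from this bound and Theorems 2 and 3.
\qed\\

\noindent
{\em Proof of Proposition 1.}
Let $\Gamma$ be the disjoint union of six paths on three vertices. Its least eigenvalue $-\sqrt2$ has multiplicity $6$, so~\eqref{rep} gives $18$ points in
$\R^{12}$. The endpoints of three of the paths, together with the midpoints of the other three, form an independent set of size $9$. The remaining nine vertices are
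independent too. We obtain two regular simplices without common vertices whose edge length is the diameter of their union. Here $k+2m-2d-2=1$, contrary to Schur's conjecture.

For the second claim take the Petersen, Hoffman--Singleton, and Gewirtz graphs. They are triangle-free and strongly regular, with $v=10$, $50$, $56$ vertices.
Their least eigenvalues $-2$, $-3$, $-4$ have multiplicities $g=4$, $21$, $20$; see~\cite{BCN}. By Section~\ref{sec:1} they give almost-equidistant diameter sets in
dimensions $v-g-1=5$, $28$, $35$.
\qed

\end{document}
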